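# Universal Bosonic Functionals from a Concave Search of Fixed Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** The universal functional $\mathcal F[\gamma]$ of bosonic reduced density matrix functional theory is defined by a constrained search in an exponentially large Hilbert space. We consider translation-invariant lattice bosons with finite-range repulsion, in any dimension and at any filling. We prove that, up to an error $\varepsilon$ per site, the search can be replaced by the unconstrained maximization of an explicit, strictly concave function of $\mathrm{poly}(1/\varepsilon)$ real variables. Neither the function nor the cost of maximizing it depends on the size of the lattice. The theorem covers the pure-state and ensemble functionals at fixed particle number. It assumes a regularity condition on $\gamma$ that allows condensates and power-law infrared singularities. Some such condition is necessary for a local formula, although none is needed for ground-state energies. It follows that a single convex neural network approximates the exact functional on all large lattices.

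---

The theorems of Hohenberg and Kohn [1] and of Gilbert [2] reduce a whole family of ground-state problems to one universal functional. For bosons the appropriate variable is the one-body reduced density matrix (1RDM) $\gamma$, whose spectrum detects condensation. The resulting reduced density matrix functional theory (RDMFT) was formulated in Ref. [3] and developed for weakly depleted condensates in Ref. [4]. Its functional $\mathcal F[\gamma]$ is the least interaction energy among all $N$-boson states with the given 1RDM [5].

Schmidt, Fadel and Benavides-Riveros [6] proposed to turn this constrained search into an unconstrained one, suitable for machine learning. Their search runs over rotations of $M$ vectors, one per site, inside a subspace $\mathcal G_\gamma$. That subspace is defined through the unknown minimizer, and its determination was left open. The rotation argument was worked out for the dimer and the Mott state, and the 40-site calculations rest on ansätze without an error bound.

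Wang and Schilling have since derived the general form of the translation-invariant functional in each momentum sector [7]. Exact evaluation is possible by imaginary-time evolution [8] or, for ensembles, by Lieb's dual maximization [9]. These methods work in the full Hilbert space and remain largely limited to small systems [10]. Cluster approximations for fermionic functionals have numerical support [11,12]. For functionals of the density there are rigorous results on convex networks at fixed particle number [13] and on the grand-canonical local density approximation [14]. We know of no earlier method that evaluates the exact 1RDM functional to prescribed accuracy per site at a cost independent of system size.

Here we (i) construct an unconstrained concave search that involves no unknown subspace and whose dimension is independent of $M$, (ii) prove that it converges to the exact functional at a polynomial rate, uniformly in $M$, and (iii) deduce guarantees for derivatives, ground-state energies and neural networks.

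We borrow cluster lower bounds from Anderson [15], the coherent-state treatment of the condensate from Ref. [16], averaging over tilings from works such as Ref. [14], and quadratic regularization of Lieb's dual from Ref. [17]. The main new step is the upper bound. From the solution on one cluster we build a wave function with exactly $N$ particles that reproduces *every* entry of $\gamma$ exactly.

***Universal functionals on a lattice.—*** Consider $N$ bosons on $\Lambda=(\mathbb Z/L\mathbb Z)^d$, with $M=L^d$ sites and filling $\rho=N/M>0$. The interaction is

$$
W=\sum_{x,y}v(x-y)\,b_x^\dagger b_y^\dagger b_yb_x , \tag{1}
$$

where $v\ge0$ is even and of finite range, and $v(0)>0$. The Bose-Hubbard model has $v(0)=U/2$ and $v=0$ elsewhere. All 1RDMs below are translation invariant:

$$
\gamma_{xy}=\langle b_x^\dagger b_y\rangle=\frac1M\sum_k n_k\,e^{ik\cdot(y-x)},\qquad n_k\ge0,\quad \sum_kn_k=N .
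$$

The uncondensed part is $\tilde\gamma_{xy}=\gamma_{xy}-n_0/M$. The pure-state and ensemble functionals are

$$
\mathcal F_p[\gamma]=\min_{\Psi\mapsto\gamma}\langle\Psi|W|\Psi\rangle,\qquad 
\mathcal F_e[\gamma]=\min_{\Gamma\mapsto\gamma}\mathrm{Tr}[W\Gamma]. \tag{2}
$$

Here $\Psi$ runs over all complex $N$-boson wave functions and $\Gamma$ over all $N$-boson density operators. Throughout, $C$ denotes constants that depend only on $d$, $v$ and $\rho$.

***Unconstrained cluster search.—*** Let $\ell=2^m$. Let $B$ be a cube of side $\ell$, with $V=\ell^d$ sites, and let $W_B$ be the sum (1) restricted to $x,y\in B$. For $j=0,\dots,\ell-1$ define a trial condensate amplitude and a matching depletion,

$$
u_j=\sqrt{j\rho/\ell},\qquad \nu_j=\rho-(j+\tfrac12)\rho/\ell .
$$

The search variable $\theta=(h,\lambda,\mu)$ consists of a Hermitian matrix $h_{xy}$, complex numbers $\lambda_{jx}$ and real numbers $\mu_{jx}$, with $x,y\in B$. It ranges over a Euclidean space of dimension $D=\ell^{2d}+3\ell^{d+1}$, and $|\theta|^2$ is the sum of the squared moduli of its entries.

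With $c_x=b_x-u_j$, let $E_j(\theta)$ be the lowest eigenvalue, on the Fock space of $B$, of

$$
H_j(\theta)=W_B+\sum_{x,y}h_{xy}c_x^\dagger c_y+\sum_x\Big[\lambda_{jx}c_x^\dagger+\bar\lambda_{jx}c_x+\mu_{jx}(c_x^\dagger c_x-\nu_j)-\frac{\rho}{2\ell}|\mu_{jx}|\Big]. \tag{3}
$$

This eigenvalue exists because $W_B\ge v(0)(\hat N_B^2/V-\hat N_B)$, where $\hat N_B$ counts the bosons in $B$. The cluster functional is

$$
f_\ell[\gamma]=\max_{\theta\in\mathbb R^D}G(\theta;\gamma),\qquad 
G(\theta;\gamma)=\frac1V\Big[\min_jE_j(\theta)-\sum_{x,y\in B}h_{xy}\tilde\gamma_{xy}\Big]-\frac{|\theta|^2}{\ell^6V^2}. \tag{4}
$$

Each $E_j$ is an infimum of concave functions. Hence $G$ is strongly concave, with a unique maximizer $\theta^*$ and no other local maximum. The only inputs are $\rho$ and the block $\tilde\gamma_B=(\tilde\gamma_{xy})_{x,y\in B}$. Since $G(0;\gamma)=0$, we have $f_\ell\ge0$.

***Regular density matrices.—*** Let $|k|$ be the maximum-norm distance from $k$ to $0$, modulo $2\pi$. Fix $A\ge1$, $0<\beta<1$ and $0<\zeta<\min(d,2)$. We call $\gamma$ *regular* if there is a length $\xi\ge1$ such that, with $\langle k\rangle=|k|+1/\xi$, the following hold for all $k$ and all $q\ne0$:

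$$
n_k\ge A^{-1}\langle k\rangle^{-\zeta},\qquad n_q\le A\langle q\rangle^{-\zeta}, \tag{5}
$$

$$
n_q-n_k\le A\langle k\rangle^{-\zeta}\Big(\frac{|q-k|}{\langle k\rangle}\Big)^{\beta}\quad\text{whenever }|q-k|\le\tfrac12\langle k\rangle . \tag{6}
$$

No upper bound is placed on $n_0$.

The choice $\xi=1$ covers every positive Hölder-continuous momentum distribution, with or without an added condensate. This includes the family $\gamma_{xy}=\rho\eta$ $(x\neq y)$ of Ref. [6] for $0\le\eta<1$. The choice $\xi=L$ covers the power law of a Luttinger liquid and, for $d\ge2$, a condensate with the Bogoliubov singularity $n_k\sim1/|k|$. Intermediate values of $\xi$ describe crossovers, and our estimates are uniform in $\xi$.

***Results.—*** There is an $\ell_0=\ell_0(d,v,\rho)$ such that the following two theorems hold for all $\ell=2^m\ge\ell_0$ and all $L\ge4d\ell^4$.

**Theorem 1.** *There are $\alpha\in(0,\frac12]$ and $C'$, depending only on $d,v,\rho,A,\beta,\zeta$, such that every regular $\gamma$ satisfies*

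$$
f_\ell[\gamma]-C\ell^{-1/2}\;\le\;\frac{\mathcal F_e[\gamma]}M\;\le\;\frac{\mathcal F_p[\gamma]}M\;\le\; f_\ell[\gamma]+C'\ell^{-\alpha}. \tag{7}
$$

This follows from estimates that need no regularity. Let $K_r(k)=r^{-d}\big|\sum_{x\in\{0,\dots,r-1\}^d}e^{ik\cdot x}\big|^2$ be the Fejér kernel. For probabilities $w_0,\dots,w_m$, set

$$
n^{(r)}_k=\frac1M\sum_{q\ne0}K_r(k-q)\,n_q,\qquad \bar n_k=\sum_{i=0}^m w_i\,n_k^{(2^i)} . \tag{8}
$$

**Theorem 2.** *Let $\gamma$ be any translation-invariant 1RDM.*

*(a) $f_\ell[\gamma]\le\mathcal F_e[\gamma]/M+C\ell^{-1/2}$.*

*(b) There is a 1RDM $\gamma'$ with $|\gamma'_{xy}-\gamma_{xy}|\le C(1+|x-y|)/\ell$ and $\mathcal F_p[\gamma']/M\le f_\ell[\gamma]+C\ell^{-1/2}$.*

*(c) Suppose $\kappa=\min_kn_k>0$. For any $w$, put $s_w=\max_k(\bar n_k/n_k-1)_+$. Then*

$$
\frac{\mathcal F_p[\gamma]}M\le f_\ell[\gamma]+C\Big(\ell^{-1/2}+\sum_iw_i2^{-i}+s_w+\frac1{\ell\kappa}\Big). \tag{9}
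$$

The proofs are in Appendices A–E. For the upper bound we tile the lattice with cluster states that share one condensate phase. Cutting into cubes of side $r$ smears $n_k$ into $n_k^{(r)}$. A deficit of particles in a mode is easy to fill, but near an infrared singularity the smearing can also produce an excess, by a constant factor, at $|k|\sim1/r$. We therefore mix cubes of all dyadic sizes. The excess from one size is then cancelled by the deficits from smaller sizes.

Two consequences follow directly.

*Thermodynamic limit.* Take a sequence of regular 1RDMs with $L\to\infty$ and fixed $\rho,A,\beta,\zeta$, such that each entry $\tilde\gamma_{xy}$ converges. Since $f_\ell$ is continuous in $\tilde\gamma_B$, Eq. (7) shows that $\mathcal F_p/M$ and $\mathcal F_e/M$ converge to the same limit.

*Ground-state energies.* Let $\hat t$ be a translation-invariant hopping term of finite range, and let $E_{\rm gs}$ be the $N$-boson ground-state energy of $\hat t+W$. Parts (a) and (b) give the two directions of

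$$
\Big|\min_\gamma\Big(\frac{\mathrm{Tr}[\hat t\gamma]}M+f_\ell[\gamma]\Big)-\frac{E_{\rm gs}}M\Big|\le C_{\hat t}\,\ell^{-1/2}. \tag{10}
$$

No regularity or spectral gap is assumed here.

Regularity cannot simply be dropped from Theorem 1. For the Bose-Hubbard interaction at $\rho=1$, the distributions $n_k=1$ and $n_k=1+\frac12\sin(\ell k_1)$ have the same $n_0$ and the same $\tilde\gamma_B$. The first has $\mathcal F_p=0$, whereas the second has $\mathcal F_e\ge v(0)M/300$ (Appendix F). No function of these local data can approximate both.

***Machine learning.—*** Appendix F shows that $f_\ell[\gamma]$ can be computed to accuracy $1/\ell$ in $\ell^{O(\ell^d)}$ arithmetic operations. Taking $\ell$ of order $\varepsilon^{-1/\alpha}$, the exact functional of a regular 1RDM is obtained to accuracy $\varepsilon$ per site at cost $\exp[\mathrm{poly}(1/\varepsilon)]$, however large the lattice.

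Because $\theta^*$ is unique and $G$ is affine in $\tilde\gamma_B$, the function $f_\ell$ is convex and differentiable, with $\partial f_\ell/\partial\tilde\gamma_{xy}=-h^*_{xy}/V$. This derivative is an approximate subgradient of the exact functional. Indeed, for regular $\gamma$ and any $\gamma'$ with the same $N$, the inequality $G(\theta^*;\gamma')\le f_\ell[\gamma']$ and the two theorems give

$$
\frac{\mathcal F_e[\gamma']}M\ge\frac{\mathcal F_p[\gamma]}M-\frac1V\sum_{x,y\in B}h^*_{xy}(\tilde\gamma'_{xy}-\tilde\gamma_{xy})-(C+C')\ell^{-\alpha}. \tag{11}
$$

A network $\gamma\mapsto\theta(\gamma)$ can be trained without reference data, as in Ref. [6], now by maximizing $G$. By Theorem 2(a), every output yields the lower bound $G(\theta(\gamma);\gamma)-C\ell^{-1/2}$ on the exact functional per site.

An accurate network of fixed size also exists. At fixed $\rho$, a maximum of $\ell^{O(\ell^d)}$ affine functions of $\tilde\gamma_B$ approximates $f_\ell$ within $1/\ell$ (Appendix F). Such a maximum is a convex ReLU network. By Eq. (7), the same weights approximate $\mathcal F_p/M$ and $\mathcal F_e/M$ within $O(\ell^{-\alpha})$, for all regular $\gamma$ on all lattices with $L\ge4d\ell^4$.

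***Conclusion.—*** For regular translation-invariant 1RDMs, the bosonic constrained search reduces to an unconstrained concave problem whose size is set by the desired accuracy. The reduction has a proven error and does not require the subspace $\mathcal G_\gamma$.

The constants have not been optimized, the exponent $\alpha$ may be small, and we make no claim about numerical performance. Conditions (5) and (6) can be checked on any given input. They match the expected behavior of Bose-Hubbard ground states, but we have not proved that those states satisfy them. Extensions to trapped systems and to finite temperature remain open.

## Appendix A: Preliminaries

In the appendices $\delta=1/\ell$ and $\bar v=\sum_xv(x)$. The assumption on $L$ gives $V/M\le\ell/L\le\delta^3/(4d)$. We take $\ell_0$ large whenever needed.

Let $|N_k\rangle$ be the state with all $N$ bosons in mode $k$. For $N\ge3$, the wave function $\sum_k\sqrt{n_k/N}\,|N_k\rangle$ has 1RDM $\gamma$ [3] and energy $\bar vN(N-1)/M$. Therefore

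$$
0\le\mathcal F_e\le\mathcal F_p\le\bar v\rho^2M. \tag{A1}
$$

### 1. Displacements

Consider a mixture of Fock-space states, of total weight at most one, and let $\mathbb E$ denote the weighted sum over its members. Displace each member by $b_x\to b_x+e_x$, where $\max_x|e_x|\le\Delta$ and $\Delta$ may depend on the member. With a prime marking the displaced states,

$$
\Big|\sqrt{\mathbb E\langle W\rangle'}-\sqrt{\mathbb E\langle W\rangle}\Big|\le2\sqrt{\bar v\,\mathbb E[\Delta^2\langle\hat N\rangle]}+\sqrt{\bar vM\,\mathbb E\Delta^4}. \tag{A2}
$$

To see this, note that $\sqrt{\mathrm{Tr}[W\sigma]}$ is the Hilbert-Schmidt norm of the family $\sqrt{v(x-y)}\,b_xb_y\sigma^{1/2}$. The displacement adds $e_xb_y+e_yb_x+e_xe_y$ to $b_xb_y$, and the triangle inequality gives (A2).

By symmetry, $\langle\hat N\rangle$ may be evaluated before or after the displacement. The same bound holds on $B$ with $V$ in place of $M$.

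### 2. Primal form of the cluster functional

Let $I_j=[\rho-u_j^2-\rho\delta,\ \rho-u_j^2]$. This interval has midpoint $\nu_j$, and the $I_j$ cover $[0,\rho]$. We claim that

$$
f_\ell[\gamma]=\min_{p,\sigma}\Big[\frac1V\sum_jp_j\langle W_B\rangle_j+\frac{R}{4\delta^6}\Big], \tag{A3}
$$

$$
R=\sum_{x,y}\Big|\sum_jp_j\langle c_x^\dagger c_y\rangle_j-\tilde\gamma_{xy}\Big|^2+\sum_{j,x}p_j^2\Big[4|\langle c_x\rangle_j|^2+\mathrm{dist}\big(\langle c_x^\dagger c_x\rangle_j,I_j\big)^2\Big].
$$

Here $p$ is a probability vector, $\sigma_j$ is a finite-energy state on $B$, and $\langle\cdot\rangle_j$ is the expectation in $\sigma_j$, with $c_x=b_x-u_j$.

We use the lopsided minimax theorem [18]. It states that $\sup_\theta\inf_X=\min_X\sup_\theta$ for a function on a product of convex sets that is concave in $\theta$, is convex and lower semicontinuous in $X$, and has compact sublevel sets in $X$ for one value of $\theta$.

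Write $\min_jE_j(\theta)=\inf_X\sum_jp_j\langle H_j(\theta)\rangle_j$, with $X=\bigoplus_jp_j\sigma_j$. The expression is affine in $X$. It is lower semicontinuous in trace norm because each $H_j(\theta)$ is bounded below. At $\theta=0$ its sublevel sets are compact, because $W_B$ has compact resolvent. We may therefore exchange the two extrema in Eq. (4). Maximizing over $h$, $\lambda$ and $\mu$ by completing squares gives (A3).

## Appendix B: The lower bound

We prove Theorem 2(a) by finding $(p,\sigma)$ with $R=0$ and nearly the exact energy.

Let $\Gamma$ be an ensemble minimizer in Eq. (2). After averaging, we may assume that it is translation invariant. Let $b_{\rm c}$ annihilate the $k=0$ mode, with coherent states $|z\rangle$. Write

$$
\pi^{-1}\langle z|\Gamma|z\rangle=P(z)\,\Gamma_z ,
$$

where $P$ is a probability density and $\Gamma_z$ is a translation-invariant state of the modes $k\neq0$. Let $\mathbb E$ average over $z$.

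**Energy.** Put $\Gamma'=\mathbb E[\,|z\rangle\langle z|\otimes\Gamma_z]$. For an operator $O$ on the nonzero modes,

$$
\langle b_{\rm c}^{\dagger a}b_{\rm c}^{a'}O\rangle_{\Gamma'}=\langle b_{\rm c}^{a'}b_{\rm c}^{\dagger a}O\rangle_\Gamma=\sum_ii!\binom ai\binom{a'}i\langle b_{\rm c}^{\dagger (a-i)}b_{\rm c}^{a'-i}O\rangle_\Gamma .
$$

These are also the moments obtained from $\Gamma$ by the displacement $b_{\rm c}\to b_{\rm c}+g$, where $g$ is a standard complex Gaussian. Thus (A2), with $\Delta=|g|/\sqrt M$, gives

$$
\sqrt{\langle W\rangle_{\Gamma'}}\le\sqrt{\mathcal F_e[\gamma]}+C. \tag{B1}
$$

**Particle number.** Let $\hat N_+$ count the bosons with $k\ne0$, and let $N_+(z)\in[0,N]$ be its mean in $\Gamma_z$. The quantities $z$ and $\hat N_+$ can be measured jointly. Given $\hat N_+=N-i$, the zero mode holds exactly $i$ bosons, so $|z|^2$ has mean and variance $i+1$. Jensen's inequality then yields

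$$
\mathbb E\big(|z|^2+N_+(z)-N\big)^2\le N+2. \tag{B2}
$$

**Rounding.** Choose $j=j(z)$ with $N_+(z)/M\in I_j$. Rotate the global phase of $|z\rangle\langle z|\otimes\Gamma_z$ so that $z\ge0$. Then displace the zero mode to the amplitude $\sqrt M u_j$, and call the result $\Gamma''_z$. Its mean particle number is at most $N$. The displacement per site satisfies

$$
\Delta^2\le\big||z|^2/M-u_j^2\big|\le\big||z|^2+N_+(z)-N\big|/M+\rho\delta .
$$

By (B2), $\mathbb E\Delta^4\le C\delta^2$. Equations (A1), (A2) and (B1) now give

$$
\mathbb E\langle W\rangle_{\Gamma''_z}\le\mathcal F_e[\gamma]+C\sqrt\delta\,M. \tag{B3}
$$

On $\Gamma_z''$, the operator $c_x=b_x-u_j$ acts as the $k\ne0$ part of $b_x$. Translation invariance gives $\langle c_x\rangle=0$ and $\langle c_x^\dagger c_x\rangle=N_+(z)/M\in I_j$. Moreover, $\mathbb E\langle c_x^\dagger c_y\rangle=\tilde\gamma_{xy}$.

Let $p_j$ be the probability that $j(z)=j$. Let $\sigma_j$ be the corresponding conditional average of $\Gamma_z''$, restricted to $B$. Then $R=0$. Translation invariance and $v\ge0$ imply

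$$
\frac1V\sum_jp_j\langle W_B\rangle_j\le \frac1M\,\mathbb E\langle W\rangle_{\Gamma_z''}.
$$

Together with (A3) and (B3), this proves Theorem 2(a). In particular, $f_\ell\le C$. ∎

## Appendix C: From the cluster to the lattice

**Lemma 1.** *For every $\gamma$ and $w$ there is an operator $\omega\ge0$ on the Fock space of $\Lambda$, commuting with translations and with $\hat N$, such that $\mathrm{Tr}\,\omega\le1$ and*

$$
n_k^\omega\le(n_0-\rho V)_+\mathbb 1_{k=0}+\bar n_k+C\delta, \tag{C1}
$$

$$
\mathrm{Tr}[W\omega]\le M\Big(f_\ell[\gamma]+C\sqrt\delta+C\sum_iw_i2^{-i}\Big), \tag{C2}
$$

$$
\mathrm{Tr}\big[\omega\,\mathbb 1_{\hat N\ge(1+\delta)N}\big]\ge1-C\delta. \tag{C3}
$$

*Here $n_k^\omega$ denotes the momentum occupations of $\omega$.*

*Proof.* **Step 1: adjusting the cluster states.** Take a minimizer of (A3). Since $f_\ell\le C$, we have $R\le C\delta^6$. Hence $p_j\langle c_x^\dagger c_x\rangle_j\le p_j(\rho-u_j^2)+C\delta^3$. Summing over the $\ell$ values of $j$, and using $\tilde\gamma_{xx}=\rho-n_0/M$, gives

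$$
S:=\sum_jp_ju_j^2\le n_0/M+C\delta^2 .
$$

Let $\tau\in[0,1]$ be maximal subject to $M\tau^2S\le(n_0-\rho V)_+$. Then $(1-\tau^2)S\le C\delta^2$.

Let $J$ be the set of $j$ with $p_j\ge\delta^2$ and $(1-\tau^2)u_j^2\le\delta$. The first condition removes weight at most $\delta$. By Markov's inequality, the second removes weight at most $C\delta$. For $j\in J$,

$$
|\langle c_x\rangle_j|\le C\delta,\qquad \big|\langle c_x^\dagger c_x\rangle_j+\tau^2u_j^2-\rho\big|\le C\delta,\qquad(1-\tau)u_j\le\sqrt\delta .
$$

Displace $\sigma_j$ by

$$
e_x=-\langle c_x\rangle_j-(1-\tau)u_j+\sqrt{C_1\delta}\,e^{i\phi_x},
$$

and average over independent uniform phases $\phi_x$. The resulting state $\sigma_j'$ has $\langle b_x\rangle=\tau u_j$. Its covariance matrix is

$$
D^j_{xy}:=\langle b_x^\dagger b_y\rangle_{\sigma'_j}-\tau^2u_j^2=\langle c_x^\dagger c_y\rangle_j-\overline{\langle c_x\rangle_j}\langle c_y\rangle_j+C_1\delta\,\mathbb 1_{x=y}.
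$$

Fix $C_1$ large enough that every site density of $\sigma'_j$ lies in $[(1+3\delta)\rho,\ \rho+C\delta]$. The matrices $\langle c^\dagger_xc_y\rangle_j$ with $j\notin J$ are positive semidefinite. Using this, the bound on $R$, and (A2), we obtain

$$
\sum_{j\in J}p_jD^j\le\tilde\gamma_B+C\delta\,\mathbb 1,\qquad 
\sum_{j\in J}p_j\mathrm{Tr}[W_B\sigma_j']\le V\big(f_\ell+C\sqrt\delta\big). \tag{C4}
$$

**Step 2: tiling.** Place $\lfloor L/\ell\rfloor^d$ disjoint copies of $B$ in $\Lambda$. Given $i$ and $j\in J$, cut each copy into subcubes of side $2^i$, and put on each subcube the corresponding marginal of $\sigma'_j$. On each uncovered site put the coherent state of amplitude $\tau u_j$. Let $\omega_{ij}$ be the tensor product of all these factors.

Define $\omega$ as the average of $\sum_i\sum_{j\in J}w_ip_j\omega_{ij}$ over translations and global phases. This averaging changes none of the quantities in (C1)–(C3).

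**Step 3: occupations.** In $\omega_{ij}$, the entry $\langle b_x^\dagger b_y\rangle$ equals $\tau^2u_j^2$, plus $D^j_{xy}$ when $x$ and $y$ share a subcube. The constant part contributes only at $k=0$, and its total contribution is at most $M\tau^2S$.

For a subcube $Y$ of side $r=2^i$, Eq. (C4) gives

$$
\sum_{x,y\in Y}e^{ik\cdot(x-y)}\sum_{j\in J}p_jD^j_{xy}\le r^d\big(n_k^{(r)}+C\delta\big).
$$

There are at most $M/r^d$ subcubes. Summing over them, dividing by $M$ and averaging over $i$ proves (C1).

**Step 4: energy.** Since $v\ge0$, the terms of $W$ inside subcubes contribute at most $M(f_\ell+C\sqrt\delta)$, by (C4). Every other term either factorizes into two site densities or belongs to an uncovered site, so it is bounded by $C$. There are at most $CM(2^{-i}+\ell/L)$ such terms. This proves (C2).

**Step 5: particle number.** The mean of $\hat N$ in $\omega_{ij}$ is at least $(1+3\delta)(1-d\ell/L)N\ge(1+2\delta)N$. The factors are independent and have at most $V$ sites each. With $\hat n_x=b_x^\dagger b_x$, it follows that

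$$
\mathrm{Var}\,\hat N\le V\sum_x\langle\hat n_x^2\rangle\le V\big(\langle W\rangle/v(0)+\langle\hat N\rangle\big).
$$

The weighted sum of these variances is at most $CVM$. By Chebyshev's inequality, the weight of $\hat N<(1+\delta)N$ is at most $CV/(\delta^2M)\le C\delta$. Since $\mathrm{Tr}\,\omega\ge1-C\delta$, this proves (C3). ∎

## Appendix D: Exact $\gamma$-representability

**Lemma 2.** *Let $\omega\ge0$ commute with translations and with $\hat N$, and satisfy $\mathrm{Tr}\,\omega\le1$ and $\mathrm{Tr}[W\omega]\le CM$. Suppose that its weight on $\hat N\ge(1+\delta)N$ is at least $1-\chi$. If a 1RDM $\gamma$ has $n_k\ge\max(n_k^\omega,3\delta)$ for all $k$, then*

$$
\mathcal F_p[\gamma]\le\mathrm{Tr}[W\omega]+C(\chi+\sqrt\delta)M .
$$

*Proof.* We use two operations, both of which preserve translation invariance.

*Reduction to $N'$ particles* discards the sectors with fewer than $N'$ bosons. In a sector with $N''\ge N'$ bosons it traces out $N''-N'$ of them. This multiplies the occupations by $N'/N''$ and the energy by $N'(N'-1)/[N''(N''-1)]$, so neither increases.

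*Emptying a set $T$ of momentum modes* traces out these modes and replaces them by their vacuum. The other occupations do not change. For a positive operator on the $N'$-particle space, with $\hat N_T$ counting the bosons in $T$,

$$
\Big|\sqrt{\langle W\rangle_{\rm after}}-\sqrt{\langle W\rangle_{\rm before}}\Big|\le2\sqrt{\bar v\,|T|\,N'\langle\hat N_T\rangle/M}. \tag{D1}
$$

To prove (D1), let $P$ be the one-particle projector onto $T$, and let $Q=1-P$. Write $\langle W\rangle=\mathrm{Tr}[v\,\Gamma_2]$, where $\Gamma_2$ is the two-body reduced density matrix. Emptying conjugates $\Gamma_2$ by

$$
Q\otimes Q=1-P\otimes1-Q\otimes P .
$$

For fixed $y$, the positive operator $Pv(\cdot-y)P$ has trace $\bar v|T|/M$. Hence $\|v^{1/2}(P\otimes1)\|^2\le\bar v|T|/M$, and the same holds for $1\otimes P$. Also,

$$
\mathrm{Tr}[(Q\otimes P)\Gamma_2]\le\mathrm{Tr}[(P\otimes1)\Gamma_2]=(N'-1)\langle\hat N_T\rangle .
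$$

The Hilbert-Schmidt triangle inequality now gives (D1).

**Step 1: freeing a few modes.** Let $g=\lceil(M+1)^{1/3}\rceil$, so that $g\ge\ell$. Reduce $\omega$ to $\lceil(1+\delta)N\rceil$ particles. Let $T$ consist of the $4g$ least occupied modes, so that $\langle\hat N_T\rangle\le Cg$. Empty $T$, and then reduce to $N-12$ particles.

The last reduction loses weight only if $T$ held more than $\delta N$ bosons. By Markov's inequality, that weight is at most $Cg/(\delta N)\le C\delta$. By (D1), the energy rises by at most $Cg\sqrt M\le C\sqrt\delta M$.

**Step 2: reducing the number of states.** The result is a mixture of total-momentum eigenstates in which $T$ is empty. Its $M$ occupations and its energy form a vector in $\mathbb R^{M+1}$. By Carathéodory's theorem for cones, at most $M+1\le g^3$ of these eigenstates reproduce that vector.

Label them $\Phi_{\mathbf a}$, with distinct $\mathbf a\in(\mathbb Z/g\mathbb Z)^3$ and weights $q_{\mathbf a}\ge0$. The occupations determine the total weight $q=\sum q_{\mathbf a}$, so $1-\chi-C\delta\le q\le1$.

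**Step 3: writing the labels into $T$.** Identify $T$ with $\{1,2,3,4\}\times\mathbb Z/g\mathbb Z$. For $e\in\mathbb Z/g\mathbb Z$, obtain $\Phi_{\mathbf a,e}$ from $\Phi_{\mathbf a}$ by placing three bosons in each of the modes

$$
(1,e),\quad(2,e+a_1),\quad(3,e+a_2),\quad(4,e+a_3).
$$

Each $\Phi_{\mathbf a,e}$ is a normalized $N$-boson eigenstate of total momentum. Consider their mixture with weights $q_{\mathbf a}/g$.

Every mode of $T$ has occupation $3q/g\le3\delta$ in this mixture. Every other mode has occupation at most $n_k^\omega$. The deficits $r_k$ relative to $n_k$ are therefore nonnegative, and $\sum_kr_k=(1-q)N$.

Emptying $T$ returns the mixture of Step 2. By (D1), the labels cost at most $C\sqrt{gM}\le C\sqrt\delta M$ in energy.

**Step 4: the wave function.** Set

$$
|\Psi\rangle=\sum_{\mathbf a,e}\sqrt{q_{\mathbf a}/g}\;|\Phi_{\mathbf a,e}\rangle+\sum_k\sqrt{r_k/N}\;|N_k\rangle . \tag{D2}
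$$

For any two distinct vectors in this sum, some mode has a definite occupation in both, and the two values differ by at least three. For two labelled states this is a mode of $T$ used by only one of them. For a labelled state and $|N_k\rangle$ it is one of the four label modes other than $k$. For two condensates it is either condensate mode.

All overlaps, and all cross terms of one- and two-body operators, therefore vanish. Each vector has a 1RDM that is diagonal in momentum. Thus $\Psi$ is normalized and its 1RDM is exactly $\gamma$. The second sum in (D2) adds at most $(1-q)\bar v\rho^2M$ to the energy, which proves the lemma. ∎

*Proof of Theorem 2(c).* If $\kappa<3\delta$, Eq. (9) follows from (A1) and $f_\ell\ge0$. Otherwise, take $\omega$ from Lemma 1.

Since $K_r\le V$, we have $\bar n_0\le\rho V$. Hence $(n_0-\rho V)_++\bar n_0\le\max(n_0,\bar n_0)$. Equation (C1) then gives $n_k^\omega\le Zn_k$ for all $k$, with $Z=1+s_w+C\delta/\kappa$. Apply Lemma 2 to $\omega/Z$ with $\chi=C\delta+Z-1$, and use (C2). ∎

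*Proof of Theorem 2(b).* Take $w_m=1$, and choose $C_2\ge6$ at least as large as the constant in (C1). Define

$$
n_k'=\frac{n_0\mathbb 1_{k=0}+\bar n_k+C_2\delta}{Z},\qquad Z=1+C_2\delta/\rho\le2 .
$$

Since $\sum_k\bar n_k=N-n_0$, these occupations sum to $N$. Lemma 2 applies to $\omega/Z$ and $\gamma'$ with $\chi\le C\delta$, and gives the energy bound. In position space,

$$
Z\gamma'_{xy}=\frac{n_0}M+\tilde\gamma_{xy}\prod_{i=1}^d\Big(1-\frac{|x_i-y_i|}{\ell}\Big)_++C_2\delta\,\mathbb 1_{x=y},
$$

with distances measured on the torus. Since $|\tilde\gamma_{xy}|\le\rho$, the bound on $\gamma'-\gamma$ follows. ∎

## Appendix E: Mixing cluster sizes

In this appendix, constants depend only on $d,A,\beta,\zeta$.

**Lemma 3.** *There is an $\alpha\in(0,\frac12]$ such that the weights $w_i\propto2^{\alpha i}$ give $s_w\le C\ell^{-\alpha}$ for every regular $\gamma$.*

*Proof.* Fix $k$ and $r\le\ell$, and put $y=r\langle k\rangle$. Let $q$ be random with probabilities $K_r(k-q)/M$, so that $n_k^{(r)}=\mathbb E[n_q\mathbb 1_{q\ne0}]$.

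The coordinates of $q$ are independent. A value at distance $p$ from the corresponding coordinate of $k$ has probability at most $L^{-1}\min\{r,\pi^2/(rp^2)\}$. For $t\ge2\pi/L$, at most $CtL$ values of a coordinate lie within $t$ of zero. For $t<2\pi/L$, there is no $q\neq0$ with $|q|\le t$. Consequently,

$$
\Pr(|q-k|>t)\le\frac C{rt},\qquad\Pr(0<|q|\le t)\le C(rt)^d. \tag{E1}
$$

**Small $y$.** We use the identity $|q|^{-\zeta}=\int_0^\infty\zeta t^{-\zeta-1}\mathbb 1_{|q|\le t}\,dt$. Together with (5), (E1) and $\zeta<d$, it gives $n_k^{(r)}\le Cr^\zeta$. Hence

$$
n_k^{(r)}/n_k\le Cy^\zeta. \tag{E2}
$$

**Large $y$.** Let $y\ge1$. We cover the values $q\ne0$ by three regions.

1. Suppose $|q-k|\le\langle k\rangle/2$. By (E1) and $\beta<1$, we have $\mathbb E\min\{1,|q-k|/\langle k\rangle\}^\beta\le Cy^{-\beta}$. By (6), this region contributes at most $n_k+C\langle k\rangle^{-\zeta}y^{-\beta}$.

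2. Suppose $|q-k|>\langle k\rangle/2$ and $\langle q\rangle\ge\langle k\rangle/4$. By (5) and (E1), this region contributes at most $C\langle k\rangle^{-\zeta}y^{-1}$.

3. Suppose $\langle q\rangle<\langle k\rangle/4$. Then $|k|-|q|>3\langle k\rangle/4$. Thus $q$ and $k$ differ by at least this amount in a coordinate where $|k|$ is attained.

To estimate the third region, choose $\zeta'$ with $1\le\zeta'\le d$ and $\zeta<\zeta'<2$. The probability of this region together with $|q|\le t$ is at most

$$
\frac{Ct}{r\langle k\rangle^2}\min\{1,rt\}^{d-1}\le Cy^{\zeta'-2}\Big(\frac t{\langle k\rangle}\Big)^{\zeta'} .
$$

That probability is constant in $t$ for $t\ge\langle k\rangle$. The integral identity above therefore bounds the third contribution by $C\langle k\rangle^{-\zeta}y^{\zeta'-2}$.

With $b=\min\{\beta,2-\zeta'\}$, we conclude that

$$
n_k^{(r)}/n_k-1\le Cy^{-b}. \tag{E3}
$$

By (E2), this also holds for $y<1$.

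**Summing over sizes.** Put $t_i=n_k^{(2^i)}/n_k-1$. By (E2), there is a constant $y_0>0$ such that $t_i\le-\frac12$ whenever $2^i\langle k\rangle\le y_0$. Let $i_0$ be the largest integer, possibly negative, with $2^{i_0}\langle k\rangle\le y_0$.

For $i>i_0$, Eq. (E3) gives $t_i\le C2^{-b(i-i_0)}$. For every $\alpha\le b/2$, the terms with $i>i_0$ therefore contribute at most $C_32^{\alpha i_0}$ to $\sum_{i=0}^m2^{\alpha i}t_i$. The constant $C_3$ does not depend on $\alpha$.

Now fix $\alpha\in(0,b/2]$ so small that

$$
C_4:=\frac1{2(2^\alpha-1)}\ge C_3 .
$$

If $i_0\ge m$, the full sum is negative. If $i_0<0$, it is at most $C_3$. In the remaining case,

$$
\sum_{i=0}^m2^{\alpha i}t_i\le-C_4\big(2^{\alpha(i_0+1)}-1\big)+C_32^{\alpha i_0}\le C_4 .
$$

Since $\sum_{i=0}^m2^{\alpha i}\ge\ell^\alpha$, we obtain $s_w\le C_4\ell^{-\alpha}$. ∎

*Proof of Theorem 1.* The first inequality is Theorem 2(a), and the second holds by definition. For the weights of Lemma 3, $\sum_iw_i2^{-i}\le C\ell^{-\alpha}$. Condition (5) gives $\kappa\ge A^{-1}(\pi+1)^{-\zeta}$. Inserting these bounds and Lemma 3 into Eq. (9) proves the last inequality. ∎

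## Appendix F: Cost and limits of the cluster search

### 1. Cost of the maximization

The point with $R=0$ from Appendix B shows that $G(\theta;\gamma)\le C-|\theta|^2/(\ell^6V^2)$. Since $G(0;\gamma)=0$, the maximizer lies in the ball $|\theta|\le C\ell^{d+3}$.

On this ball, $H_j(\theta)$ is the sum of $W_B$, a number-conserving quadratic term, a linear term and a constant. All coefficients are bounded by $\mathrm{poly}(\ell)$. Comparison with the vacuum, together with $W_B\ge v(0)(\hat N_B^2/V-\hat N_B)$, shows that a ground state $\psi$ has $\langle\hat N_B^2\rangle\le\mathrm{poly}(\ell)$.

Let $\Pi$ project onto $\hat N_B\le n$. Only the linear term couples $\Pi$ to $1-\Pi$. Hence

$$
\langle\Pi\psi|H_j-E_j|\Pi\psi\rangle=-\langle\Pi\psi|H_j|(1-\Pi)\psi\rangle\le\mathrm{poly}(\ell)\sqrt{n+1}\,\|(1-\Pi)\psi\| ,
$$

while $\|(1-\Pi)\psi\|\le\mathrm{poly}(\ell)/n$. A cutoff $n=\mathrm{poly}(\ell)$ thus changes $G$ by at most $1/(2\ell)$ on the ball.

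The truncated objective is concave, with Lipschitz constant $\mathrm{poly}(\ell)$. Projected supergradient ascent reaches accuracy $1/(2\ell)$ in $\mathrm{poly}(\ell)$ steps. Each step diagonalizes $\ell$ matrices of dimension at most $(n+1)^V$. The total cost is $\ell^{O(\ell^d)}$.

### 2. Size of the network

We use the standard covering argument for supporting planes, as in Ref. [13]. The block $\tilde\gamma_B$ is determined by fewer than $(2\ell)^d$ real numbers of modulus at most $\rho$. The set of all such blocks, over all $L\ge4d\ell^4$ at filling $\rho$, therefore has a net of spacing $1/\mathrm{poly}(\ell)$ with $\ell^{O(\ell^d)}$ points.

Let $\theta_a$ be the maximizers at the net points. By the bound on $|\theta^*|$, the functions $f_\ell$ and $G(\theta_a;\cdot)$ are $\mathrm{poly}(\ell)$-Lipschitz on this set. For a fine enough net,

$$
f_\ell[\gamma]-1/\ell\le\max_aG(\theta_a;\gamma)\le f_\ell[\gamma].
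$$

### 3. The counterexample

Let $\rho=1$ and $n_k=1+\frac12\sin(\ell k_1)$. Then $|\gamma_{xy}|=\frac14$ for $y-x=(\ell,0,\dots,0)$. A translation-invariant ensemble minimizer has energy $v(0)M\sigma^2$, where $\sigma^2=\mathrm{Var}\,\hat n_x$.

Let $\Pi$ project onto $\hat n_x=\hat n_y=1$. Then $\Pi b_x^\dagger b_y\Pi=0$ and $\langle1-\Pi\rangle\le2\sigma^2$. Also, $\langle(\hat n_x+1)\hat n_y\rangle\le2+\sigma^2$ and $\|b_y^\dagger b_x\Pi\|=\sqrt2$. The Cauchy-Schwarz inequality gives

$$
\tfrac14\le|\langle(1-\Pi)b_x^\dagger b_y\rangle|+|\langle\Pi b_x^\dagger b_y(1-\Pi)\rangle|\le\sigma\big(\sqrt{4+2\sigma^2}+2\big).
$$

This forces $\sigma^2\ge1/300$. In contrast, the Mott state realizes $n_k=1$ with zero energy.

## References

[1] P. Hohenberg and W. Kohn, Phys. Rev. **136**, B864 (1964).

[2] T. L. Gilbert, Phys. Rev. B **12**, 2111 (1975).

[3] C. L. Benavides-Riveros, J. Wolff, M. A. L. Marques, and C. Schilling, Phys. Rev. Lett. **124**, 180603 (2020).

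[4] J. Liebert and C. Schilling, *Functional Theory for Bose-Einstein Condensates*, arXiv:2010.06634.

[5] M. Levy, Proc. Natl. Acad. Sci. USA **76**, 6062 (1979); S. M. Valone, J. Chem. Phys. **73**, 1344 (1980).

[6] J. Schmidt, M. Fadel, and C. L. Benavides-Riveros, *Machine Learning Universal Bosonic Functionals*, arXiv:2104.03208.

[7] C.-C. Wang and C. Schilling, *A Geometric Approach to Strongly Correlated Bosons: From N-Representability to the Generalized BEC Force*, arXiv:2601.01652.

[8] M. Penz and R. van Leeuwen, *Constrained Search in Imaginary Time* (2025).

[9] E. H. Lieb, Int. J. Quantum Chem. **24**, 243 (1983).

[10] C.-C. Wang, J. Liebert, M. Penz, and C. Schilling, *Unified Framework for Functional Theories of Quantum Systems*, arXiv:2606.06676.

[11] R. López-Sandoval and G. M. Pastor, Phys. Rev. B **61**, 1764 (2000).

[12] R. Schade and P. E. Blöchl, *Adaptive Cluster Approximation for Reduced Density-Matrix Functional Theory*, arXiv:1612.06692.

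[13] A. Laestadius and M. Oster, *Neural Network Approximation of Regularized Density Functionals*, arXiv:2511.18512.

[14] M. Lewin, E. H. Lieb, and R. Seiringer, *The Local Density Approximation in Density Functional Theory*, arXiv:1903.04046.

[15] P. W. Anderson, Phys. Rev. **83**, 1260 (1951).

[16] E. H. Lieb, R. Seiringer, and J. Yngvason, Phys. Rev. Lett. **94**, 080401 (2005).

[17] S. Kvaal, U. Ekström, A. M. Teale, and T. Helgaker, J. Chem. Phys. **140**, 18A518 (2014).

[18] J.-P. Aubin and I. Ekeland, *Applied Nonlinear Analysis* (Wiley, 1984), Chap. 6, Sec. 2.
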